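# The Dirac complex in all dimensions, and a negative solution of the Levi problem for monogenic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the analogue of the Dolbeault complex for monogenic functions of $k$ vector variables in $\mathbb R^m$, for all $k$ and all $m\ge3$. This was open in the unstable range. We prove that the complex is exact on a natural class of pseudoconvex domains. In superspace $\mathbb R^{m|2n}$ we show that the dimension-independent "radial" complex is a resolution exactly when $m\ge 2k-1$, and we give its Cauchy formula. Finally, for all $m\ge4$, $k\ge2$ and $n\ge0$, we construct a bounded domain that is locally a domain of monogenicity but is not a domain of monogenicity.

## 1. Introduction

De Bie and Sommen [DS] proved a Cauchy formula in superspace. Their aim, and that of Clifford analysis generally, was to find how much of complex function theory survives for the Dirac operator. For one supervector variable, the Cauchy theory was completed in [CDS] and [GS]. For several variables, three basic questions have remained open even without odd coordinates:

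1. What replaces the Dolbeault complex?
2. On which domains can the inhomogeneous equations be solved?
3. Is there a local description of the domains of existence, as in Oka's solution of the Levi problem?

Let $m\ge3$, $p=\lceil m/2\rceil$ and $V=\mathbb C^{2p}\supset\mathbb R^m$, with bilinear form $(\,,)$ and half-spin modules $S^\pm$. For $(x_1,\dots,x_k)\in(\mathbb R^m)^k$, let $\nabla_a$ be the gradient in $x_a$ and let $\partial_a=\sum_{j\le m}e_j\,\partial/\partial x_{aj}$. An $S^+$-valued function is *monogenic* if
$$\partial_1f=\dots=\partial_kf=0 .$$
For $m=4$ this is the Cauchy–Fueter system in $k$ quaternionic variables. With values in any Clifford module, the system is a direct sum of copies of this one and its mirror image.

### Previous results

The resolution of this system is called the *Dirac complex*. It is a central problem of the book [CSSS].

* It is known for $m=4$ [Ba, ABLSS] and $m=3$ (see [CSSS]).
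* Sabadini, Sommen, Struppa and Van Lancker [SSSV] treated two and three variables. Krump [K] studied $m=6$, $k=4$.
* Salač [S] constructed it for even $m\ge2k$, the *stable range*. Sam and Weyman [SW] studied the corresponding spinor modules algebraically in the stable range, in both parities.
* Shi and Wang [ShW] found three operators that form an elliptic complex for all $m,k$, and deduced Hartogs' phenomenon. They record the unstable case as an open problem.

The characterization of domains of monogenicity is posed as an open problem in [S], with the Levi problem as the model.

### Results

Let $\mu$ be a partition with at most $p$ rows and $k$ columns, and let $\mu'$ be its transpose. Put $u_r=\mu_r-r+\frac12$ for $1\le r\le p$. Call $\mu$ *admissible* if $u_r+u_s\ne0$ for all $r,s$. In that case, let $v_1>\dots>v_p$ be the numbers $|u_r|$ in order, and set
$$j(\mu)=\#\{r<s:u_r+u_s>0\},\qquad i(\mu)=|\mu|-j(\mu),$$
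$$\lambda(\mu)=\big(v_1-p+1,\ v_2-p+2,\ \dots,\ v_{p-1}-1,\ (-1)^{\#\{r:u_r>0\}}v_p\big).$$
Write $\mathbf S_\mu$ for the Schur functor and $V_\lambda$ for the irreducible $\mathrm{Spin}(2p)$-module of highest weight $\lambda$. Thus $S^\pm=V_{(1/2,\dots,1/2,\pm1/2)}$. Define
$$W_i=\bigoplus_{\mu\text{ admissible},\ i(\mu)=i}\mathbf S_{\mu'}(\mathbb C^k)\otimes V_{\lambda(\mu)},\qquad c=kq-\binom q2,\quad q=\min(k,p).$$

**Theorem A (the Dirac complex).** *For all $m\ge3$ and $k\ge1$, formula (2.2) defines an elliptic complex of constant coefficient operators*
$$C^\infty(\Omega,W_0)\xrightarrow{D_0}C^\infty(\Omega,W_1)\xrightarrow{D_1}\cdots\longrightarrow C^\infty(\Omega,W_c)\longrightarrow0 .$$
*The operator $D_0$ is a nonzero multiple of $(\partial_1,\dots,\partial_k)$, and every $D_i$ has order at most $p$. The transposed symbols form a minimal free resolution.*

*The equation $D_1g=0$ is equivalent to the radial conditions*
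$$\partial_l(\partial_ag_b+\partial_bg_a)=(\partial_a\partial_b+\partial_b\partial_a)g_l\qquad(1\le a,b,l\le k)\tag{R}$$
*together with the exceptional conditions of order $p$*
$$\sum_{r=0}^p(-1)^r\,\mathsf P\big((\nabla_{a_0}\wedge\dots\wedge\widehat{\nabla_{a_r}}\wedge\dots\wedge\nabla_{a_p})\otimes g_{a_r}\big)=0\qquad(a_0<\dots<a_p).\tag{X}$$
*Here $\mathsf P:\Lambda^pV\otimes S^-\to V_{(3/2,\dots,3/2,-3/2)}$ is the equivariant projection. If $k>p$, then (X) is not a differential consequence of (R).*

For even $m$, call an open set $\Omega\subset(\mathbb R^m)^k$ *totally pseudoconvex* if it is pseudoconvex for every orthogonal complex structure on $\mathbb R^m$, acting diagonally. For odd $m$, require this of $\Omega\times\mathbb R^k\subset(\mathbb R^{m+1})^k$. Convex sets qualify. For even $m$, so do thin tubes around closed curves.

**Theorem B (analogue of Cartan's Theorem B).** *The Dirac complex is exact in positive degrees on every totally pseudoconvex $\Omega$. In particular, the system $\partial_af=g_a$ is solvable on such an $\Omega$ if and only if (R) and (X) hold.*

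For superspace we follow [DS]. Fix a nonzero complex left module $\mathbb M$ over the Clifford–Weyl algebra of $\mathbb R^{m|2n}$, for instance the complexified algebra itself. Let $\Lambda$ be the Grassmann algebra on $2nk$ generators. Superfunctions are the elements of
$$\mathcal E(\Omega)=C^\infty(\Omega)\otimes\Lambda\otimes\mathbb M,$$
and $\partial_a$ now denotes the super Dirac operator in the $a$-th variable. The *radial complex*, defined in §4, begins with $(\partial_a)$ and (R). Its operators are universal polynomials in the $\partial_a$.

**Theorem C (superspace).** *For every $n\ge0$ the following are equivalent.*

1. *$m\ge2k-1$.*
2. *The radial complex is exact in positive degrees on every totally pseudoconvex $\Omega$.*
3. *The system $\partial_af=g_a$ is locally solvable for every polynomial $g$ satisfying (R).*

The threshold therefore depends on $m$, and not on the super-dimension $m-2n$ that governs most formulas in superspace.

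An open set $\Omega$ is a *domain of monogenicity* if there are no open sets $\emptyset\ne U_1\subset U_2\cap\Omega$, with $U_2$ connected and $U_2\not\subset\Omega$, such that every monogenic function on $\Omega$ agrees on $U_1$ with a monogenic function on $U_2$. For holomorphic functions, Oka's theorem says that this is a local property of the boundary.

**Theorem D (the Levi problem).** *Let $m\ge4$ and $k\ge2$. There is a bounded domain $\Omega\subset(\mathbb R^m)^k$ with the following properties.*

1. *Every boundary point has arbitrarily small neighbourhoods $U$ such that $\Omega\cap U$ is a domain of monogenicity.*
2. *$\Omega$ is not a domain of monogenicity.*

*The same domain works for monogenic superfunctions, for every $n$. For even $m$ it can be chosen with smooth boundary.*

So no local boundary condition characterizes domains of monogenicity, even for two quaternionic variables.

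The construction in §2 uses the Kempf–Lascoux–Weyman technique [W, Ch. 5], as [SW] does. We write it in Dolbeault form, where it is also a Penrose transform in the spirit of [Ba, S], and this form gives Theorem B. We do not determine the resolution for $n>0$ and $m<2k-1$, and we leave the Levi problem open for $m=3$.

## 2. Proof of Theorem A

### 2.1. Admissible partitions

We use two moves on the sequence $(u_r)$.

* A *jump* increases one $u_r$ by some $t\ge1$, where the negatives of the $t-1$ skipped values occur among the other $u_s$. In particular $t\le p$.
* An *exchange* replaces a pair $(z,-z-1)$ by $(z+1,-z)$.

**Lemma 1.** *If $\mu\subsetneq\nu$ are admissible, then one move takes $\mu$ to an admissible $\tilde\mu\subset\nu$ with $i(\tilde\mu)=i(\mu)+1$.*

*Proof.* Let $u,u'$ be the sequences of $\mu,\nu$. Let $r$ be the first index with $u_r<u'_r$. No $u_s$ lies in $(u_r,u'_r]$.

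Suppose that some half-integer $z\in(u_r,u_r']$ has $-z\notin\{u_s:s\ne r\}$. Move $u_r$ to the least such $z$. This is a jump. It increases $|\mu|$ by $t=z-u_r$ and $j$ by $t-1$.

Otherwise $-u_r-1,\dots,-u'_r$ are consecutive entries $u_l,\dots,u_s$, with indices different from $r$. Since $\nu$ is admissible, $u'_s\ne-u'_r=u_s$. Hence $u'_s>u_s$, and so $u'_l>u_l$. Increase both $u_r$ and $u_l$ by one. The two new positions are vacant and distinct, and the set of absolute values is unchanged. This is an exchange.

The sum $u_r+u_l$ passes from $-1$ to $1$. Every other sum of two entries is a nonzero integer before and after, and changes by at most one, so it keeps its sign. Thus $|\mu|$ increases by $2$ and $j$ by $1$. ∎

Starting from $\emptyset$, the lemma shows that $i\ge0$. The partitions with $i\le2$ are

* $i=0$: $\emptyset$;
* $i=1$: $(1)$;
* $i=2$: $(2,1)$ if $k\ge2$, and $(p+1)$ if $k>p$.

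Therefore
$$W_0=S^+,\quad W_1=\mathbb C^k\otimes S^-,\quad W_2=\big(\mathbf S_{21}\mathbb C^k\otimes S^-\big)\oplus\big(\Lambda^{p+1}\mathbb C^k\otimes V_{(3/2,\dots,3/2,-3/2)}\big).\tag{2.1}$$

An admissible partition has at most $k$ rows. Otherwise $|u_1|,\dots,|u_{k+1}|$ would be distinct elements of $\{\frac12,\dots,k-\frac12\}$. So the rectangle $(k^q)$ is the largest admissible partition, and $i(k^q)=c$.

### 2.2. Even dimension

Let $m=2p$. Let $X$ be the variety of maximal isotropic subspaces $R\subset V$ whose pure spinor line $\ell=\{\mathsf s:R\mathsf s=0\}$ lies in $S^+$. Its dimension is $d=\binom p2$. Regard $R$ and $\ell$ as bundles on $X$, and put
$$\mathcal N=\mathbb C^k\otimes R^*,\qquad\mathcal L=K_X\otimes\ell .$$
Let $B^{r,j}$ be the space of smooth $(0,j)$-forms on $X$ with values in $\Lambda^r\mathcal N\otimes\mathcal L$, and let $B=\bigoplus B^{r,j}$.

**Lemma 2.** $\displaystyle\bigoplus_{r+j=d+i}H^j(X,\Lambda^r\mathcal N\otimes\mathcal L)\cong W_i$.

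*Proof.* We have $\Lambda^r\mathcal N=\bigoplus_{|\mu|=r}\mathbf S_{\mu'}\mathbb C^k\otimes\mathbf S_\mu R^*$. By Serre duality, $H^{d-j}(\mathbf S_\mu R^*\otimes\mathcal L)$ is dual to $H^j(\mathbf S_\mu R\otimes\ell^*)$.

Apply Bott's theorem [W, Ch. 4] to $\mathbf S_\mu R\otimes\ell^*$. Its weight is $(\frac12-\mu_p,\dots,\frac12-\mu_1)$. Adding the Weyl vector $(p-1,\dots,0)$ gives $(-u_p,\dots,-u_1)$.

If $\mu$ is not admissible, this vector is singular and all cohomology vanishes. If $\mu$ is admissible, it pairs negatively with exactly $j(\mu)$ positive roots. Its dominant conjugate is $\lambda(\mu)+(p-1,\dots,0)$. So the only cohomology is $V_{\lambda(\mu)}^*$, in degree $j(\mu)$. ∎

A point $\xi\in V^k$ defines a holomorphic section $\big((\xi_a,\cdot)|_R\big)_a$ of $\mathcal N$. Let $\sigma(\xi)$ be exterior multiplication by this section, with the sign convention that it anticommutes with $\bar\partial$. Then $(\bar\partial+\sigma)^2=0$.

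Choose Hermitian metrics invariant under $U(k)\times\mathrm{Spin}(2p)$. Let $\Pi$ be the harmonic projection, and let $h$ be $\bar\partial^*$ composed with the Green operator. Then
$$1-\Pi=\bar\partial h+h\bar\partial,\qquad h^2=h\Pi=\Pi h=0 .$$
Identify $W=\bigoplus W_i$ with the harmonic forms, and define
$$D(\xi)=\sum_{t=0}^{d}\Pi\,\sigma(\xi)\big(-h\,\sigma(\xi)\big)^t:\ W_i\to W_{i+1},\qquad D_i=D(\nabla)|_{W_i}.\tag{2.2}$$

The operator $h\sigma$ is nilpotent. The homological perturbation lemma [Cr] therefore gives $D^2=0$ and a homotopy equivalence
$$(W,D(\xi))\simeq(B,\bar\partial+\sigma(\xi)),\tag{2.3}$$
in which all maps and homotopies are polynomial in $\xi$.

Let $A=\mathbb C[\xi]$ and $F_i=A\otimes W_i^*$. Transpose (2.3) with respect to the Serre pairing. This shows that $(F,D^{\mathsf T})$ is homotopy equivalent to the total complex of
$$A\otimes\Omega^{0,j}(X,\Lambda^r\mathcal N^*\otimes\ell^*),$$
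with $F_i$ in total degree $j-r=-i$.

In the $r$ direction this is, fibre by fibre, the Koszul complex of $kp$ independent linear forms in $\xi$. In each polynomial degree it is therefore an exact sequence of vector bundles, except at $r=0$. So the total complex has no cohomology in negative degrees, and $F$ is a resolution. It is minimal because $D(0)=0$.

The component of $D$ from $\mu$ to $\nu$ is homogeneous of degree $|\nu|-|\mu|$. By $GL_k$-equivariance and Pieri's rule, it vanishes unless $\mu\subset\nu$. Since $i(\nu)=i(\mu)+1$, Lemma 1 shows that $\nu$ is then one move from $\mu$. Hence the order is at most $p$.

### 2.3. The first two operators

In a minimal resolution, no nonzero element of $W_i^*$ with $i>0$ maps to zero. So each summand of $W_1$ and $W_2$ receives a nonzero equivariant operator.

Since $S^-$ occurs once in $V\otimes S^+$, the operator $D_0$ is a nonzero multiple of $(\partial_a)$.

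The operators $\partial_a\partial_b+\partial_b\partial_a=-2(\nabla_a,\nabla_b)$ are scalar, so (R) is a compatibility condition. It is nonzero for $k\ge2$, is symmetric in $a,b$, and has zero total symmetrization. Its type is therefore $\mathbf S_{21}\mathbb C^k\otimes S^-$. By (2.1) there are no conditions of order less than two. By Schur's lemma, (R) is equivalent to the first component of $D_1g=0$.

The second component is an equivariant map
$$\mathrm{Sym}^p(\mathbb C^k\otimes V)\otimes\mathbb C^k\otimes S^-\longrightarrow\Lambda^{p+1}\mathbb C^k\otimes V_{(3/2,\dots,3/2,-3/2)} .$$
By Pieri's rule, only the summand $\Lambda^p\mathbb C^k\otimes\Lambda^pV$ of the symmetric power contributes. The weight $(\frac32,\dots,\frac32,-\frac32)$ occurs once in $\Lambda^pV\otimes S^-$. So the map is unique up to a scalar, and it is (X). Minimality shows that (X) does not follow from (R).

The cokernel of $F_1\to F_0$ is annihilated by every $(\xi_a,\xi_b)$. Hence $F$ is split exact off the null cone
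$$\mathcal Z_m=\{\xi\in(\mathbb C^m)^k:(\xi_a,\xi_b)=0\text{ for all }a,b\}.$$
The only real point of $\mathcal Z_m$ is $0$. This proves ellipticity.

### 2.4. Odd dimension

The tuples that span an isotropic subspace of dimension $l$ form a set of codimension $(m-l)(k-l)+\binom{l+1}2$. This number decreases with $l$ in the range $l\le\min(k,\lfloor m/2\rfloor)$. Substituting the largest $l$ gives
$$\operatorname{codim}\mathcal Z_{2p}=\operatorname{codim}\mathcal Z_{2p-1}=c.\tag{2.4}$$

We use the Peskine–Szpiro *acyclicity lemma* [E, §20.3] in the following form. Let $0\to F_c\to\dots\to F_0$ be a complex of finitely generated free modules over a polynomial ring. If its homology is supported in codimension at least $c$, then it is exact in positive degrees.

For $m=2p-1$, set the last coordinate of each $\xi_a$ equal to zero in (2.2). The resulting complex has length $c$ and is split exact off $\mathcal Z_{2p-1}$. By (2.4) and the acyclicity lemma it is a resolution. It is still minimal and elliptic, and its first two operators are given by the same formulas. This proves Theorem A. ∎

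## 3. Proof of Theorem B

First let $m=2p$. Each $R\in X$ defines an orthogonal complex structure $J_R$ on $\mathbb R^m$, for which the forms $(r,\cdot)$, $r\in R$, are holomorphic. The map
$$(x,R)\mapsto\big((x_a,\cdot)|_R\big)_a$$
identifies $Z=\Omega\times X$ with an open subset of the total space of $\mathcal N$. So $Z$ is a complex manifold of dimension $kp+d$, and its fibre over $R$ is $(\Omega,J_R)$.

Take local coordinates $\zeta$ on $X$ and a holomorphic frame $r_i(\zeta)$ of $R$. The fields $\partial/\partial\bar\zeta_j$ and $(r_i(\zeta),\nabla_a)$ commute and form a frame of $T^{0,1}Z$. In the dual frame, the Dolbeault operator of the pull-back of $\mathcal L$ is $\bar\partial_X+\sigma(\nabla)$. Substituting $\xi=\nabla$ in (2.3), we obtain for **every** open $\Omega$
$$H^i\big(C^\infty(\Omega,W_\bullet),D\big)\cong H^{d+i}(Z,\mathcal L).\tag{3.1}$$

Now let $\Omega$ be totally pseudoconvex. Below, "psh" means plurisubharmonic for every $J_R$. The Euclidean distance is Hermitian for each $J_R$. Hence
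$$u=|x|^2-\log\operatorname{dist}(x,\partial\Omega)+\mathrm{const}\ \ge0$$
is a continuous psh exhaustion. (Omit the logarithm if $\partial\Omega=\emptyset$.)

We smooth $u$ as in [H1, Thm 2.6.11]. Mollify $u$ and add a small multiple of $|x|^2$. This gives $u_j\in C^\infty(\Omega)$ that is strictly psh and satisfies $u<u_j<u+1$ near $\{u\le j\}$. Let $\chi$ be smooth and convex, zero on $(-\infty,0]$, with $\chi'>0$ on $(0,\infty)$. Then $\chi(u_j+1-j)$ is psh near $\{u\le j\}$ and vanishes on $\{u\le j-2\}$. It is positive and strictly psh on $\{j-1\le u\le j\}$. Since $X$ is compact, we can choose constants $c_j$ successively so that
$$\Phi=u_0+\sum_{j\ge1}c_j\,\chi(u_j+1-j)$$
is strictly psh and $\Phi\ge u$.

The pull-back of $\Phi$ exhausts $Z$, and its Levi form is positive definite on the fibres over $X$. So it has at most $d$ non-positive eigenvalues at each point. The theorem of Andreotti and Grauert [AG] states that, on a manifold with such an exhaustion, coherent cohomology vanishes in degrees greater than $d$. By (3.1), the Dirac complex is exact.

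For $m=2p-1$, apply the same argument to $\Omega\times(\mathbb R/\mathbb Z)^k$. The function $|x|^2$ of the original variables is still strictly psh, because $J_Re_{2p}\perp e_{2p}$. So $\Phi$ can be taken independent of the new variables, and the $2p$-dimensional complex is exact on this manifold. Averaging a solution over the torus gives exactness on $\Omega$. ∎

## 4. Superspace

In the conventions of [DS], $\partial_a=\partial_a^{\rm f}-\partial_a^{\rm b}$. Here $\partial^{\rm b}_a$ is the ordinary Dirac operator. The operator $\partial_a^{\rm f}$ is a linear combination of Grassmann derivatives with Weyl generators as coefficients, and it anticommutes with every $\partial_b^{\rm b}$. The Weyl relations give
$$\partial_a\partial_b+\partial_b\partial_a=-2(\nabla_a,\nabla_b)+2N_{ab},\tag{4.1}$$
where $N_{ab}$ is a quadratic expression in the Grassmann derivatives with scalar coefficients. The $N_{ab}$ are nilpotent, and they commute with each other and with every $\partial_l$.

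So $\mathcal E(\Omega)$ is a module over the algebra $\mathcal U$ with generators $y_1,\dots,y_k$, subject to the relations that all $q_{ab}=y_ay_b+y_by_a$ are central. This is Sommen's radial algebra. It is the enveloping algebra of the Lie superalgebra $\mathbb C^k\oplus\mathrm{Sym}^2\mathbb C^k$, so it is free over $\mathbb C[q_{ab}]$.

The minimal resolution $\mathcal U\otimes P_\bullet$ of the trivial module is known [SS, §2]:
$$P_i=\bigoplus_{\mu=\mu',\ |\mu|+\operatorname{rank}\mu=2i}\mathbf S_\mu\mathbb C^k,$$
where $\operatorname{rank}\mu$ is the length of the diagonal of $\mu$. The resolution has length $c_0=\binom{k+1}2$. The *radial complex* is
$$\big(\mathrm{Hom}_{\mathcal U}(\mathcal U\otimes P_\bullet,\mathcal E(\Omega)),\ \mathcal D\big).$$
Each $q_{ab}$ is central and kills the trivial module. It therefore acts null-homotopically, through a homotopy with entries in $\mathcal U$.

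Note that $c=c_0$ if $m\ge2k-1$, and $c=c_0-\binom{k-p+1}2<c_0$ otherwise.

**Proof of Theorem C.** *(1)⇒(2).* First take $n=0$ and $\mathbb M$ irreducible. The transposed symbol complex has length $c_0=c$, and by the null-homotopies it is exact off $\mathcal Z_m$. By the acyclicity lemma it is a resolution. Hence it is homotopy equivalent to the resolution in Theorem A, together with its mirror image when $m$ is even. Theorem B gives exactness. By taking direct sums, the same holds for any Clifford module.

For general $n$, filter $\mathcal E(\Omega)$ by Grassmann degree at most $j$. This is a finite filtration by $\mathcal U$-submodules. On its quotients $y_a$ acts as $-\partial_a^{\rm b}$. The long exact sequences give (2).

*(2)⇒(3)* is clear.

*(3)⇒(1).* Taking homogeneous Taylor components at $0$ shows that the radial complex of polynomials is exact in degree one. The graded dual of the space of polynomials is $\mathcal T=A'\otimes\mathbb M^*$, where $A'$ is the tensor product of $\mathbb C[(\mathbb C^m)^k]$ with a Grassmann algebra. So $\mathrm{Tor}_1^{\mathcal U}(\mathcal T,\mathbb C)=0$.

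A non-negatively graded module with this property is free. Thus $\mathcal T$ is free over $\mathcal U$, and hence over $\mathbb C[q_{ab}]$. By (4.1), $q_{ab}$ acts as multiplication by an even element $-2(\xi_a,\xi_b)+(\text{nilpotent})$ of $A'$. These $c_0$ elements therefore form a regular sequence on $A'$. Since $A'$ is finite over its even part, their zero set $\mathcal Z_m$ has codimension $c_0$. By (2.4), $c=c_0$. ∎

**The Cauchy formula.** The same homotopy gives a Cauchy–Pompeiu formula in every degree, for all $m,n,k$. The super Laplacian of $\mathbb R^{km|2kn}$ satisfies
$$\sum_a\partial_a^2=\mathcal DH+H\mathcal D,$$
where $H$ has entries in $\mathcal U$, and $Hg=\sum\partial_ag_a$ in degree one. Let $\mathcal G$ be convolution with its fundamental solution, which is given in [DS]. Let $\chi$ be the characteristic function of a domain $\Sigma\Subset\Omega$. Applying the identity to $\mathcal G(\chi f)$ gives
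$$\chi f=H\mathcal G\big([\mathcal D,\chi]f\big)+H\mathcal G(\chi\,\mathcal Df)+\mathcal DH\mathcal G(\chi f).$$
The first term is an integral over $\partial\Sigma$. For $k=1$ and degree zero, this is the Cauchy–Pompeiu formula of [DS] in the form obtained in [CDS].

## 5. Proof of Theorem D

Write $x_1=x=(s,w)$ and $x_2=(t,y)$, with $s,t\in\mathbb R$ and $w,y\in\mathbb R^{m-1}$. Let $e=(1,0)\in\mathbb R^m$.

The domain will be a truncation of $\{t>\varphi(x)\}$. Near each boundary point, some complex structure supplies singular monogenic functions. However, the frequencies of a monogenic function in the $y$-direction $\nu$ obey a maximum principle on the planes spanned by $e$ and $\nu$. We choose $\varphi$ so that this forces extension across the origin for every $\nu$.

### 5.1. The domain

The function
$$\gamma(w)=w_1-(w_2-w_1^2)^2-\sum_{j\ge3}w_j^2$$
vanishes at $0$, has no critical points, and tends to $-\infty$ along every ray from $0$. By compactness of the sphere there is $\beta_0$ such that, on every ray, $\gamma$ falls below a fixed negative number within distance $\beta_0$.

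Put $\psi=e^{M\gamma}-1$ and $v=\nabla\gamma/|\nabla\gamma|$. For $M$ large,
$$\psi''(v,v)=Me^{M\gamma}\big(M|\nabla\gamma|^2+\gamma''(v,v)\big)>0\qquad(|w|\le\beta_0+2).\tag{5.1}$$

Choose $\delta\in(0,\frac1{10})$ so that for every unit $\nu\in\mathbb R^{m-1}$ there are $\beta_-<0<\beta_+$ in $[-\beta_0,\beta_0]$ with $\psi(\beta_\pm\nu)\le-6\delta$. Put $\varepsilon=\delta/\beta_0^2$. Choose $\alpha_0>0$ with $\varepsilon\alpha_0^2\ge6\delta+\max_{|w|\le\beta_0}\psi$. Let
$$\varphi(s,w)=\psi(w)+C(|w|^2-s^2),$$
where $C$ is fixed in §5.2.

The rectangles $\Gamma_\nu=[-\alpha_0,\alpha_0]\times[\beta_-,\beta_+]$ all contain a fixed disc about $0$. For $(\alpha,\beta)\in\partial\Gamma_\nu$ we have
$$\varphi(\alpha,\beta\nu)+(C-\varepsilon)(\alpha^2-\beta^2)=\psi(\beta\nu)-\varepsilon(\alpha^2-\beta^2)\le-5\delta.\tag{5.2}$$

Let $Q=\{|s|<\alpha_0+1,\ |w|<\beta_0+1\}$ and $T=1+\max_{\bar Q}|\varphi|$. Define
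$$\Omega=\{x\in Q,\ \ \varphi(x)<t<T+1,\ \ |y|<3L,\ \ |x_a|<1\text{ for }a\ge3\},$$
where $L\ge1$ is fixed in §5.3. The origin is a boundary point of $\Omega$.

### 5.2. The local property

It suffices to find, for each boundary point of $\Omega\cap U$, a monogenic function on $\Omega\cap U$ that tends to infinity at that point. Take $U$ to be a product of small balls. Then $\Omega\cap U$ is the intersection of $\{t>\varphi\}$ with a product of open subsets of $\mathbb R^m$. At a boundary point of the product, the Cauchy kernel in one variable $x_a$ is such a function.

Now consider a boundary point $(x',t',y',\dots)$ with $t'=\varphi(x')$. Let $v=v(w')$. Choose a four-dimensional subspace $Y\subset\mathbb R^m$ containing $e$, $v$ and $\nabla\varphi(x')$. Choose an orthogonal complex structure $J$ on $Y$ with $Je=v$.

We can arrange that the isotropic plane $\{z+iJz:z\in Y\}$ annihilates a spinor $\mathsf s\in S^+\setminus\{0\}$. This is automatic for $m\ge5$. For $m=4$ it determines the sign of $J$ on $\{e,v\}^\perp$.

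Let $\pi$ be the orthogonal projection onto $Y$, and let $\mathsf q(z)=\frac12\varphi''(x')(z,z)$. There is a $J$-holomorphic quadratic polynomial $P$ in $\pi z$ such that
$$\operatorname{Re}P(x'+z)=\varphi(x')+\nabla\varphi(x')\cdot z+\tfrac12\big(\mathsf q(\pi z)-\mathsf q(J\pi z)\big).$$
Write $z=\alpha e+\beta v+z^\perp$. The function $\varphi-\operatorname{Re}P$ vanishes to second order at $x'$, and its quadratic part is
$$C|z^\perp|^2+\tfrac14\psi''(v,v)(\alpha^2+\beta^2)+O(|z|\,|z^\perp|).$$
The last term does not depend on $C$. By (5.1) we can fix $C$ so that this form is uniformly positive definite for $|w'|\le\beta_0+2$. Then $\operatorname{Re}P\le\varphi$ on a ball about $x'$ whose radius does not depend on $x'$.

Normalize $P$ by $\operatorname{Im}P(x')=v\cdot y'$, and consider
$$\frac{\mathsf s}{t+iv\cdot y-P(x)} .$$
The gradients of the denominator in $x_1$ and in $x_2$ lie in the isotropic plane that annihilates $\mathsf s$. So this function is monogenic. The denominator has positive real part on $\Omega\cap U$ and vanishes at the given point. This proves (1).

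### 5.3. Extension across the origin

Let $f$ be a scalar component of a monogenic function on $\Omega$. Treat $x_3,\dots,x_k$ as parameters with $|x_a|\le\frac12$. We have
$$\Delta_xf=0,\qquad f_{tt}+\Delta_yf=0,\qquad f_{st}+\nabla_w\cdot\nabla_yf=0.\tag{5.3}$$

**Step 1. Two identities.** Take $\chi\in C_c^\infty(\{|y|<2L\})$ equal to $1$ for $|y|\le L$. Write $\hat u=\int\chi u\,e^{-i\eta\cdot y}dy$. Put $\rho=(\eta\cdot\eta)^{1/2}$, $\omega=\eta/\rho$, and
$$F^\pm(x,t,\eta)=e^{\pm\rho t}\big(\rho\hat f\mp\hat f_t\big).$$
Let $\equiv$ mean equality up to terms containing a derivative of $\chi$. Such terms are integrals over $L\le|y|\le2L$.

By (5.3), $\hat f_{tt}\equiv\rho^2\hat f$ and $\hat f_{st}\equiv-i\eta\cdot\nabla_w\hat f$. Hence also $\rho^2\hat f_s\equiv-i\eta\cdot\nabla_w\hat f_t$. Substitution gives
$$\partial_tF^\pm\equiv0,\qquad(\partial_s-i\omega\cdot\nabla_w)F^+\equiv0.\tag{5.4}$$

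**Step 2. Constants.** Choose $r_1\in(0,\frac12)$ so that $\varphi$ varies by less than $\delta/2$ on balls of radius $r_1$ in $\bar Q$. Suppose that
$$(\alpha,\beta)\in\Gamma_\nu,\qquad\varphi(\alpha,\beta\nu)+\delta\le t\le T,\qquad|y|\le2L.\tag{5.5}$$
Then $f(\cdot,t,y)$ is harmonic on the closed ball of radius $r_1$ about $(\alpha,\beta\nu)$. So it and its derivatives extend holomorphically to the complex ball of radius $r_1/2$, with uniform bounds.

Choose $\theta\in(0,\frac1{10})$ so that, for $\tau>0$, unit $\nu$ and complex $\eta$ with $|\eta-\tau\nu|\le2\theta\tau$,
$$|\rho-\tau|\le\delta\tau/T,\qquad|\omega-\nu|<r_1/(4\beta_0).$$
None of these constants depends on $L$.

Fix $t_0\in(0,\delta)$. Let $x_0$ range over a closed ball about $0$, of radius at most $r_1/4$, on which $\varphi\le t_0/2$.

Below, $\lesssim$ means an inequality for $\tau\ge1$ up to a constant times a power of $\tau$. The constant may depend on $f$, $L$ and $t_0$, but it is uniform in all running variables.

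**Step 3. Gaussian averages.** Let $\kappa>0$, and let $z\in\mathbb C^{m-1}$ with $|z|\le\delta/2$. Define
$$\langle\Psi\rangle=(4\pi\kappa\tau)^{-(m-1)/2}\int_{|\eta-\tau\nu|<\theta\tau}e^{\,i\eta\cdot z-(\eta-\tau\nu)^2/(4\kappa\tau)}\,\Psi(\eta)\,d\eta ,$$
where $\eta$ is real. Then $|\langle\Psi\rangle|\le e^{\delta\tau}\sup|\Psi|$.

Set $L=\theta/\kappa$. Suppose that $|y|\ge L$, and that $b$ is holomorphic on $|\eta-\tau\nu|\le2\theta\tau$ with $|b|\lesssim e^{2T\tau}$. We claim that
$$\big|\langle b(\eta)e^{-i\eta\cdot y}\rangle\big|\lesssim e^{(2T+1-\theta^2/(4\kappa))\tau}.\tag{5.6}$$

To see this, move the contour through $\eta-i\sigma y/|y|$, for $0\le\sigma\le\theta\tau$. The product of the Gaussian and $e^{-i\eta\cdot y}$ then has modulus
$$\exp\Big(\frac{\sigma^2-|\operatorname{Re}\eta-\tau\nu|^2}{4\kappa\tau}-\sigma|y|\Big).$$
This is at most $e^{-\theta^2\tau/(4\kappa)}$ on the lateral part $|\operatorname{Re}\eta-\tau\nu|=\theta\tau$. The same bound holds on the top part $\sigma=\theta\tau$. This proves (5.6).

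Put $K=2\delta+(C+\varepsilon)(\alpha_0^2+\beta_0^2)$. Fix $\kappa\le\theta$ so small that the right side of (5.6) is at most $e^{-K\tau}$. We also require that extending the average of a bounded $\Psi$ to all real $\eta$ changes it by $\lesssim e^{-K\tau}$. This fixes $L$ independently of $f$ and $t_0$.

**Step 4. The maximum principle.** For $j\in\{0,1\}$ and $\lambda=\alpha+i\beta\in\Gamma_\nu$, set
$$G(\lambda,t)=\big\langle\rho^{-j}e^{-\rho t_0}F^+\big(x_0+(\alpha,\beta\omega),\,t,\,\eta\big)\big\rangle .$$
By Step 2, the error terms from (5.4) are integrals over $y$ of expressions of the form (5.6). So in the range (5.5),
$$|\partial_tG|+|(\partial_\alpha-i\partial_\beta)G|\lesssim e^{-K\tau}.\tag{5.7}$$
For $\lambda=0$ the argument $x_0$ does not depend on $\eta$, and the bound on $\partial_tG$ holds for all $t\in[t_0,T]$.

Estimating the average directly gives $|G(\lambda,t)|\lesssim e^{(t+2\delta)\tau}$. Use this at $t=\varphi(\alpha,\beta\nu)+\delta$, and integrate (5.7) up to $t=T$. The result is
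$$|G(\lambda,T)|\lesssim e^{(\varphi(\alpha,\beta\nu)+3\delta)\tau}+e^{-K\tau}.$$

Consider $\tilde G(\lambda)=e^{\tau(C-\varepsilon)\bar\lambda^2}G(\lambda,T)$. By (5.2), $|\tilde G|\lesssim e^{-2\delta\tau}$ on $\partial\Gamma_\nu$. By (5.7), $|(\partial_\alpha-i\partial_\beta)\tilde G|\lesssim e^{-2\delta\tau}$ in $\Gamma_\nu$. The planar Cauchy–Pompeiu formula, in the variable $\bar\lambda$, now gives $|G(0,T)|\lesssim e^{-2\delta\tau}$. Hence
$$|G(0,t_0)|\lesssim e^{-2\delta\tau}.$$

For $F^-$ we use (5.4) and (5.6) to move $t$ from $t_0$ to $T$, and then estimate directly:
$$\big|\langle\rho^{-j}e^{\rho t_0}F^-(x_0,t_0,\eta)\rangle\big|\lesssim e^{(\delta-0.9(T-t_0))\tau}+e^{-K\tau}\lesssim e^{-2\delta\tau}.$$

At $t=t_0$ we have
$$2\rho\hat f=e^{-\rho t_0}F^++e^{\rho t_0}F^-,\qquad2\hat f_t=e^{\rho t_0}F^--e^{-\rho t_0}F^+ .$$
Let $u$ be either $f(x_0,t_0,\cdot)$ or $f_t(x_0,t_0,\cdot)$. We have shown that $|\langle\hat u\rangle|\lesssim e^{-2\delta\tau}$. Extend the average to all real $\eta$ and evaluate the Gaussian integral. This gives
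$$I(z,\tau\nu):=\int\chi u\,e^{i\tau\nu\cdot(z-y)-\kappa\tau(z-y)^2}dy,\qquad|I(z,\tau\nu)|\lesssim e^{-2\delta\tau}\quad(|z|\le\delta/2).\tag{5.8}$$

**Step 5. Analytic continuation.** We use the Bros–Iagolnitzer inversion formula (see [H2, §9.6]), which is Fourier inversion on the contour $\xi+i\kappa|\xi|(z-y)$. For real $z$ it reads
$$\chi u(z)=(2\pi)^{1-m}\int\!\Big(\int\chi u(y)\,e^{i\xi\cdot(z-y)-\kappa|\xi|(z-y)^2}\Big(1+i\kappa\,\frac{\xi\cdot(z-y)}{|\xi|}\Big)dy\Big)d\xi .$$
For $\xi=\tau\nu$, the inner integral equals $\frac12I-\frac i{2\tau}\nu\cdot\nabla_zI$. By (5.8) and Cauchy's estimates, the formula extends $u$ holomorphically to $|z|<\delta/4$, with uniform bounds. This radius does not depend on $t_0$.

Consequently the Cauchy–Kovalevskaya series
$$\sum_{l\ge0}(-\Delta_y)^l\Big(\frac{(t-t_0)^{2l}}{(2l)!}f(x_0,t_0,y)+\frac{(t-t_0)^{2l+1}}{(2l+1)!}f_t(x_0,t_0,y)\Big)$$
converges uniformly for $|t-t_0|,|y|<c_m\delta$, where $c_m\in(0,1)$ depends only on $m$. Its sum is harmonic in each vector variable, so it is real analytic. It agrees with $f$ near $t=t_0$. By analytic continuation, the extended components again form a monogenic function.

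Take $t_0=c_m\delta/2$. Every monogenic function on $\Omega$ then extends to a fixed neighbourhood of the origin. This proves (2).

### 5.4. Superfunctions

The singular functions of §5.2 do not involve the odd variables. They can be taken with values in a Clifford submodule of $\mathbb M$, so (1) still holds.

By (4.1), a monogenic superfunction satisfies (5.3) with right-hand sides $N_{11}f$, $N_{22}f$ and $N_{12}f$. We repeat §5.3 over the finite-dimensional commutative algebra generated by the nilpotent operators $N_{ab}$, with four changes.

* Put $\rho=(\eta\cdot\eta+N_{22})^{1/2}$ and $\omega=\eta/\rho$. Evaluate functions at $x_0+(\alpha,\beta\omega)$ by their finite Taylor expansion about the scalar part.
* The second identity in (5.4) becomes $(\partial_s-i\omega\cdot\nabla_w+N_{12}/\rho)F^+\equiv0$. Insert the factor $e^{\alpha N_{12}/\rho}$ inside the average that defines $G$. This restores (5.7) and does not change $G(0,t)$.
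* The function $f$ is polyharmonic in each variable. By the Almansi expansion, the holomorphic extension in Step 2 still holds.
* In the final series, replace $-\Delta_y$ by $N_{22}-\Delta_y$. The sum is polyharmonic, so it is real analytic.

The nilpotent parts contribute only polynomial factors in $\tau$, so all the exponential estimates are unchanged.

### 5.5. A smooth example

Let $m$ be even. Take $Y=\mathbb R^m$ in §5.2. The computation there shows that, near each point, $\varphi$ is plurisubharmonic for some constant structure $J_R$ with $R\in X$.

Let $\Theta\ge0$ be a smooth convex function that vanishes on the convex hull of $\Omega$ and is large outside a small neighbourhood of that hull. Let $\epsilon'\in(0,t_0)$ be a regular value of $\varphi-t+\Theta$. Let $\Omega'$ be the component of $\{\varphi-t+\Theta<\epsilon'\}$ that contains $\Omega$. It is bounded and has smooth boundary.

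For a small ball $U$, the set $\Omega'\cap U$ is $J_R$-pseudoconvex for some $R$, so it is a domain of holomorphy. Multiplying holomorphic functions by the pure spinor of $R$ shows that it is a domain of monogenicity. On the other hand, by §5.3 and §5.4, every monogenic function on $\Omega'$ extends across the boundary point with $t=\epsilon'$ and all other coordinates zero. This completes the proof of Theorem D. ∎
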